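\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newcommand{\ee}{\mathrm{e}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{conj}{Conjecture}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\begin{document}

\title[Uniqueness for the hard-core model on hypergraphs]{The uniqueness threshold for the hard-core model on hypergraphs with bounded overlap}
\author{Claude}
\date{Autonomous unpublished manuscript}

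\begin{abstract}
We determine, to first order as $\Delta\to\infty$, the activity up to which the hard-core model has a unique Gibbs measure on every $k$-uniform hypergraph of maximum degree $\Delta$ whose edges pairwise share at most $r<k/2$ vertices. The threshold is given by $(k/r-1)\Delta\lambda^{k-r}=\ee$. For hypertrees the same formula holds with $\lfloor k/r\rfloor$ in place of $k/r$. Helmuth, Perkins and Sarantis conjectured that the two thresholds coincide, as they do for graphs by a theorem of Weitz. In this range of $r$ the conjecture is thus false when $r$ does not divide $k$, and asymptotically correct when it does, in particular for linear hypergraphs.

Below the threshold we show that boundary influence decays exponentially and that the systematic scan dynamics mixes in logarithmically many sweeps. The proof weights chains of disagreement by a Belief Propagation fixed point, and needs no assumption on short cycles.
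\end{abstract}

\maketitle

\section{Introduction}

The hard-core model is a random independent set in which a set $I$ has weight $\lambda^{|I|}$. A basic question is how large $\lambda$ can be before distant boundary conditions begin to matter. For graphs of maximum degree $\Delta$, a comparison with site percolation~\cite{BM} shows that they do not matter up to $\lambda\approx1/\Delta$. Weitz~\cite{Weitz} showed that the worst case is the regular tree, whose threshold is asymptotic to $\ee/\Delta$.

Is a tree also the worst case for hypergraphs? Weitz's proof goes through strong spatial mixing, which for hypergraphs fails far below the uniqueness threshold, because fixing vertices to be occupied shrinks the edges~\cite{BGGGS,HPS}. The percolation argument does extend~\cite{HPS}, but it is already lossy for graphs.

In this paper we find the asymptotics of the uniqueness threshold whenever two edges share fewer than half of their vertices. Whether hypertrees are extremal turns out to depend on a divisibility condition. We describe these results first, and state the criterion from which they follow in Section~\ref{secGeneral}.

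\subsection{Hypergraphs versus hypertrees}

Let $\cG_{k,r,\Delta}$ be the class of finite or countable $k$-uniform hypergraphs $G=(V,E)$ of maximum degree at most $\Delta$ in which distinct edges share at most $r$ vertices. The case $r=1$ is that of \emph{linear} hypergraphs. We call $G$ a \emph{hypertree} if there is a tree on $V$ in which every edge of $G$ induces a subtree. Two vertices are adjacent if they lie in a common edge, and $B_L(S)$ is the set of vertices within distance $L$ of $S$.

A set of vertices is \emph{independent} if it contains no edge. For a finite set $\Lambda\subseteq V$ and an independent set $\tau\subseteq V\setminus\Lambda$, the hard-core measure at activity $\lambda>0$ is
\[
\mu_\Lambda^\tau(I)\propto\lambda^{|I|}\,\mathbf 1[I\cup\tau\text{ is independent}],\qquad I\subseteq\Lambda .
\]
Write $\|\mu-\mu'\|_S$ for the total variation distance between the laws of $I\cap S$ under $\mu$ and $\mu'$. The model has \emph{weak spatial mixing} if for every finite $S\subseteq V$,
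\[
\sup_{\tau,\tau'}\big\|\mu^\tau_{B_L(S)}-\mu^{\tau'}_{B_L(S)}\big\|_S\to0\quad\text{as }L\to\infty .
\]
This is equivalent to uniqueness of the infinite-volume Gibbs measure~\cite{Georgii}. Let $\lambda_w(k,r,\Delta)$ be the supremum of those $\lambda_0$ such that every $G\in\cG_{k,r,\Delta}$ has weak spatial mixing at every $\lambda\le\lambda_0$. Define $\lambda_w^{T}(k,r,\Delta)$ in the same way for the hypertrees in $\cG_{k,r,\Delta}$.

Bez\'akov\'a, Galanis, Goldberg, Guo and \v Stefankovi\v c~\cite{BGGGS} studied uniqueness on the regular linear hypertree. For general hypergraphs, Helmuth, Perkins and Sarantis~\cite{HPS} proved uniqueness by bounding the site percolation threshold. For $r\le k/2$ their condition is, to first order,
\begin{equation}\label{eqPerc}
(k/r-1)\,\Delta\,\lambda^{k-r}<1 .
\end{equation}
They proposed the following extension of Weitz's theorem.

\begin{conj}[\cite{HPS}]\label{conjTree}
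For all $k$, $r$ and $\Delta$, we have $\lambda_w(k,r,\Delta)=\lambda^T_w(k,r,\Delta)$.
\end{conj}

Our main result gives the asymptotics of both sides. In particular, it replaces the constant $1$ in~\eqref{eqPerc} by the optimal constant $\ee$.

\begin{theorem}\label{thmMain}
Fix integers $k$ and $r$ with $1\le r<k/2$. As $\Delta\to\infty$,
\[
\lambda_w(k,r,\Delta)\sim\left(\frac{\ee}{(k/r-1)\Delta}\right)^{\frac1{k-r}}
\quad\text{and}\quad
\lambda^T_w(k,r,\Delta)\sim\left(\frac{\ee}{(\lfloor k/r\rfloor-1)\Delta}\right)^{\frac1{k-r}} .
\]
\end{theorem}

\begin{cor}\label{corConj}
Let $1\le r<k/2$. If $r\nmid k$, then Conjecture~\ref{conjTree} is false for all sufficiently large $\Delta$. If $r\mid k$, then its two sides are asymptotically equal as $\Delta\to\infty$.
\end{cor}

The first counterexample this gives is $k=5$, $r=2$, where $\lambda_w/\lambda_w^T\to(2/3)^{1/3}$. For $r=1$, the theorem says that the regular linear hypertree is asymptotically extremal among all linear hypergraphs.

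Several notions of a tree are in use for hypergraphs, so we note how the corollary depends on this choice. The hypertrees attaining $\lambda_w^T$ to first order are obtained from linear hypertrees by duplicating vertices. The corollary therefore also holds for any narrower notion that includes these. The hypergraphs attaining $\lambda_w$ to first order can be built so that each new edge meets the union of the earlier edges inside a single earlier edge. If all such ($\alpha$-acyclic) hypergraphs are admitted as trees, then our proof shows that the modified conjecture is asymptotically correct for every $r<k/2$.

We do not decide whether the two thresholds are exactly equal when $r\mid k$, and we do not treat $r\ge k/2$.

\subsection{Sampling and counting}

A second conjecture in~\cite{HPS} is that approximate counting and sampling can be done in polynomial time on $\cG_{k,r,\Delta}$ whenever $\lambda<\lambda_w(k,r,\Delta)$. We obtain an asymptotic form of this as a by-product.

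One \emph{sweep} of the \emph{scan dynamics} visits the vertices in a fixed order and resamples each from its conditional distribution given all the others.

\begin{cor}\label{corSample}
Fix $1\le r<k/2$ and $\varepsilon>0$. Let $\Delta$ be sufficiently large and let $\lambda\le(1-\varepsilon)\lambda_w(k,r,\Delta)$. On any $n$-vertex $G\in\cG_{k,r,\Delta}$, the scan dynamics is within total variation distance $\delta$ of the hard-core measure after $O_{k,\varepsilon}(\log(n\Delta/\delta))$ sweeps. Moreover, there is an FPRAS for the partition function $\sum_I\lambda^{|I|}$.
\end{cor}

We make no claim that the problem becomes hard above $\lambda_w$.

\subsection{A general criterion}\label{secGeneral}

Both lower bounds in Theorem~\ref{thmMain} come from one parameter. Let $G\in\cG_{k,r,\Delta}$. Its \emph{branching number} is
\[
\br(G)=\max_A\,\big|\{e\in E:|e\cap A|=r\}\big| ,
\]
where $A$ ranges over the $(k-r)$-subsets of edges of $G$.

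\begin{theorem}\label{thmGeneral}
Fix $1\le r<k/2$ and $0<c<\ee$. There are $\Delta_0,K,\alpha>0$ such that the following hold whenever $\Delta\ge\Delta_0$, $G\in\cG_{k,r,\Delta}$ and
\begin{equation}\label{eqCond}
\max\{\Delta,\br(G)\}\cdot\lambda^{k-r}\le c .
\end{equation}
\begin{enumerate}[label=(\roman*)]
\item For all finite sets $S,\Lambda$ with $B_L(S)\subseteq\Lambda$ and all boundary conditions $\tau,\tau'$,
\[
\|\mu_\Lambda^\tau-\mu_\Lambda^{\tau'}\|_S\le|S|\,\Delta^K\ee^{-\alpha L}.
\]
\item If $G$ has $n$ vertices, then after $L+1$ sweeps from any independent set the scan dynamics is within total variation distance $n\Delta^K\ee^{-\alpha L}$ of the hard-core measure.
\end{enumerate}
\end{theorem}

\subsection{Methods}

We run two copies of the scan with the same randomness and trace a disagreement backwards in time. This gives a chain of edges, as in the work of Hermon, Sly and Zhang~\cite{HSZ} and Qiu, Wang and Zhang~\cite{QWZ}. A typical edge of the chain has $r$ old vertices and a \emph{block} of $k-r$ new ones, all of which have tried to become occupied. This information alone only gives~\eqref{eqPerc}.

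To gain the factor $\ee$ we use the fact that each block has also \emph{succeeded} in becoming occupied in one of the copies. Belief Propagation (BP) predicts the probability of success. We control the BP recursion by the two-step contraction of Jenssen, Perkins, Potukuchi and Simkin~\cite[Lemma 4.2]{JPPS}, who used it to approximate marginals on hypergraphs with small codegrees. For graphs of girth at least seven, Efthymiou, Hayes, \v Stefankovi\v c, Vigoda and Yin~\cite{EHSVY} had earlier used a BP fixed point to weight disagreements.

The error in a BP approximation tends to zero with $\Delta$, whereas uniqueness requires an error that tends to zero with distance. We bridge this gap in two steps. First we show that the BP prediction is an upper bound for up to about $\log^2\Delta$ blocks simultaneously, with a small multiplicative loss per block. This is where $r<k/2$ is needed. It follows that chains whose length is a large multiple of $\log\Delta$ have probability smaller than any prescribed power of $1/\Delta$. We then extract from a long chain many well-separated segments of this length. These behave independently, and they are rare enough to pay for the jumps between them.

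\subsection{Outline}

Section~\ref{secPrelim} bounds branching numbers and sets up the dynamics. Section~\ref{secBP} constructs the BP fixed point, and Section~\ref{secViable} proves the simultaneous bound for many blocks. We prove Theorem~\ref{thmGeneral} in Section~\ref{secChains}. In Section~\ref{secExamples} we construct the extremal examples and deduce the remaining results.

\section{Preliminaries: branching numbers and the scan dynamics}\label{secPrelim}

From now on $1\le r<k/2$ are fixed and $m=k-r$, so that $m>r$. We will often use that any $r+1$ vertices lie in at most one edge.

\subsection{Branching numbers}

\begin{lemma}\label{lemBr}
Every $G\in\cG_{k,r,\Delta}$ has $\br(G)\le(m/r)\Delta$. If $G$ is a hypertree, then $\br(G)\le\lfloor m/r\rfloor\Delta$.
\end{lemma}

\begin{proof}
Let $A$ be an $m$-subset of an edge $e_0$. The first bound follows by summing the degrees of the vertices of $A$.

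Suppose that $G$ is a hypertree, and root the underlying tree. If $|e\cap A|=r$, then $e\ne e_0$, so $e\cap A=e\cap e_0$. This set is an intersection of two subtrees and hence a subtree. Among these subtrees choose one whose top vertex $v$ is deepest. Every other one that meets it contains $v$. Discard those containing $v$ and repeat. The chosen subtrees are disjoint $r$-subsets of $A$, so there are at most $\lfloor m/r\rfloor$ of them. Every edge counted contains one of their top vertices.
\end{proof}

\subsection{Sites and links}

Until the end of Section~\ref{secChains} we work in the following setting.

\begin{assumption}\label{assum}
The constant $0<c<\ee$ is fixed, $\Delta$ is sufficiently large, and $G\in\cG_{k,r,\Delta}$ and $\lambda$ satisfy~\eqref{eqCond}.
\end{assumption}

Asymptotic notation refers to $\Delta\to\infty$ and is uniform in everything except $k$, $r$ and $c$. Put $p=\lambda/(1+\lambda)$. Then
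\begin{equation}\label{eqp}
\br(G)\,p^m\le c,\qquad\Delta p^m\le c,\qquad p=O(\Delta^{-1/k}).
\end{equation}

Fix the order on $V$ used by the scan. A \emph{site} is a pair $(v,t)\in V\times\Z$, representing the update of $v$ in sweep $t$. Sites are ordered by $t$ and then by $v$. We write $\pi(v,t)=v$ and say that $(v,t)$ lies \emph{over} $v$.

For a site $x=(v,t)$ and an edge $e\ni v$, the \emph{link} over $e$ with \emph{head} $x$ is
\[
f=\{(u,t):u\in e,\ u\le v\}\cup\{(u,t-1):u\in e,\ u>v\}.
\]
The head is the latest site of $f$, and the other sites form its \emph{tail}. Two sites are adjacent if they lie in a common link, and distances between sites refer to this graph. The following facts are immediate from the definition.

\begin{obs}\label{obsLinks}
A link is determined by its head and the edge it lies over. Each site is the head of at most $\Delta$ links, lies in at most $k$ links over a given edge, and has at most $3k\Delta$ neighbors. Adjacent sites lie over adjacent vertices, and their times differ by at most one.
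\end{obs}

\emph{Mark} each site independently with probability $p$, and call a set marked if all its sites are marked. For a function $\sigma$ from sites to $\{0,1\}$, write $\sigma(S)=\prod_{x\in S}\sigma(x)$. We say that $\sigma$ is \emph{consistent} at $x$ if
\[
\sigma(x)=1\iff x\text{ is marked and }\sigma(f\setminus\{x\})=0\text{ for every link $f$ with head $x$}.
\]
This is exactly the update rule of the scan dynamics, with $\sigma(v,t)$ the state of $v$ after sweep $t$.

\section{Contraction and the fixed point}\label{secBP}

A \emph{block} is an $m$-subset of a link. A \emph{child link} of a block $T$ is a link $f$ with head in $T$ such that
\[
|f\cap T|=|\pi(f)\cap\pi(T)|=r .
\]
The block $f\setminus T$ is then a \emph{child} of $T$, and $\ch(T)$ denotes the set of children. There is at most one child link over each edge, since the edge determines $f\cap T$ and the head is the latest site of $f\cap T$. A child determines its edge because $m>r$. Thus children and child links are in bijection, and
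\begin{equation}\label{eqCh}
p^m|\ch(T)|\le p^m\br(G)\le c .
\end{equation}

Define the BP iterates on blocks by
\[
y_0(T)=1,\qquad y_{n+1}(T)=\exp\Big(-p^m\sum_{F\in\ch(T)}y_n(F)\Big),
\]
and put $\rho=\sqrt{c/\ee}<1$. The first part of the next lemma is the argument of~\cite[Lemma 4.2]{JPPS}, applied to blocks.

\begin{lemma}\label{lemBP}
There is a function $y$ from blocks to $[\ee^{-c},1]$ with the following properties.
\begin{enumerate}[label=(\roman*)]
\item For every even $n$ and every block $T$, we have $|\log y_n(T)-\log y(T)|\le c\rho^n$.
\item For every block $T_0$ and every $j\ge0$,
\[
\sum_{T_1\in\ch(T_0)}\cdots\sum_{T_j\in\ch(T_{j-1})}\ \prod_{i=1}^jp^my(T_i)\le\ee\rho^j .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For a vector $z$ indexed by blocks with entries in $[0,c]$, let $\Phi(z)_T=p^m\sum_{F\in\ch(T)}\ee^{-z_F}$. By~\eqref{eqCh} the entries of $\Phi(z)$ also lie in $[0,c]$. The chain rule and the inequality $s\ee^{-s}\le1/\ee$ give
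\[
\sum_U\left|\frac{\partial\,\Phi(\Phi(z))_T}{\partial z_U}\right|=p^m\sum_{F\in\ch(T)}\Phi(z)_F\,\ee^{-\Phi(z)_F}\le\rho^2 .
\]
So $\Phi\circ\Phi$ contracts the supremum norm by a factor $\rho^2$. Its unique fixed point $z^*$ is also fixed by $\Phi$. Set $y(T)=\exp(-z^*_T)$. Since $-\log y_n=\Phi^n(0)$, part (i) follows.

Define the positive operator $(Qg)(T)=p^m\sum_{F\in\ch(T)}y(F)g(F)$. Then $Q\mathbf1=z^*\le c$, and
\[
(Q^2\mathbf1)(T)=p^m\sum_{F\in\ch(T)}z^*_F\,\ee^{-z^*_F}\le\rho^2 .
\]
The sum in (ii) equals $(Q^j\mathbf1)(T_0)$. It is at most $\rho^j$ for even $j$, and at most $c\rho^{j-1}\le\ee\rho^j$ for odd $j$.
\end{proof}

Define $\eta>0$ by $\rho=\ee^{-4\eta}$, and fix an even integer $R\ge2$ with $c\rho^R\le\eta/2$. Both depend only on $c$.

\section{Viable blocks via local exploration}\label{secViable}

Call a finite set of sites $T$ \emph{viable} if there is a function $\sigma$ with $\sigma(T)=1$ that is consistent at every site within distance $R$ of $T$. This event depends only on the marks within distance $R$ of $T$, and it implies that $T$ is marked. The goal of this section is the following bound.

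\begin{lemma}\label{lemViable}
Let $W$ be a set of at most $\log^2\Delta$ sites. Let $T_1,\dots,T_j\subseteq W$ be disjoint blocks such that $\pi(T_i)\cap\pi(W\setminus T_i)=\emptyset$ for each $i$. Then
\[
\PP(W\text{ is marked and }T_1,\dots,T_j\text{ are viable})\le p^{|W|}\prod_{i=1}^j\ee^{\eta}y(T_i).
\]
\end{lemma}

We prove this by exploring the marks near each $T_i$ in turn. We first show that most links barely interact with what has already been revealed.

\subsection{Clean links}

\begin{defn}\label{defClean}
Let $C$ be a finite set of sites and let $f$ be a link with head in $C$. We say that $f$ is \emph{clean over $C$} if $|f\cap C|=|\pi(f)\cap\pi(C)|=r$ and
\begin{equation}\label{eqClean}
\sum_e p^{|e\setminus\pi(C\cup f)|}\le\sqrt p ,
\end{equation}
where the sum is over the edges $e\ne\pi(f)$ that meet both $\pi(C)$ and $\pi(f\setminus C)$.
\end{defn}

If $f$ is clean over $C$, then $f\setminus C$ is a block whose projection is disjoint from $\pi(C)$.

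\begin{lemma}\label{lemClean}
If $|C|\le\Delta^{1/(4k^2)}$, then
\[
\sum_f p^{\max\{1,|f\setminus C|\}}=O(\Delta^{-1/(4k)}),
\]
where the sum is over the links with head in $C$ that are not clean over $C$.
\end{lemma}

\begin{proof}
Let $N=|C|$ and $A=\pi(C)$. Call an edge \emph{heavy} if it has more than $r$ vertices in $A$. There are at most $N^{r+1}$ heavy edges, and the links over them contribute at most $N^{r+2}p$. The links with $|f\cap C|<r$ contribute at most $N\Delta p^{m+1}\le cNp$.

Each remaining link has $|f\cap C|=|\pi(f)\cap A|=r$. It is determined by $f\cap C$ together with any one vertex of $\pi(f)\setminus A$. Hence a vertex outside $A$ lies in the projection of at most $N^r$ remaining links. In particular, those for which $\pi(f\setminus C)$ meets a heavy edge contribute at most $kN^{2r+1}p$.

For any other remaining link $f$, every edge $e$ in~\eqref{eqClean} has at most $r$ vertices in $A$ and at most $r$ in $\pi(f)$. Its term is therefore at most $p^{k-2r}\le p$. So if $f$ is not clean, more than $p^{-1/2}$ edges meet both $A$ and $\pi(f\setminus C)$. The total number of such pairs $(e,f)$ is at most $N\Delta\cdot k\cdot N^r$. These links thus contribute at most
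\[
kN^{r+1}\Delta\sqrt p\cdot p^m\le ckN^{r+1}\sqrt p .
\]
Since $r+2\le2r+1\le k$, the whole sum is $O(N^k\sqrt p)$, which is $O(\Delta^{-1/(4k)})$ by~\eqref{eqp}.
\end{proof}

The \emph{state} of an exploration is a pair $(C,\cN)$. Here $C$ is a finite set of sites known to be marked, and $\cN$ is a set of links with heads in $C$ that are known not to be marked. To \emph{query} a link $f$ with head in $C$ is to ask whether $f$ is marked. If it is, we add its sites to $C$. Otherwise we add $f$ to $\cN$, without learning which of its sites are unmarked. The history of a deterministic procedure started from $(W,\emptyset)$ conditions the marks on exactly the event described by the current state.

The proof of the next lemma follows Boppana and Spencer's proof of Janson's inequality~\cite{BS}. It uses Harris's inequality~\cite{Harris}: under a product measure, an increasing event and a decreasing event are non-positively correlated.

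\begin{lemma}\label{lemQuery}
In state $(C,\cN)$, a link $f$ is marked with conditional probability at most $p^{|f\setminus C|}$. If $f$ is clean over $C$ and no link of $\cN$ lies over $\pi(f)$, then this probability is at least $(1-k^2\sqrt p)\,p^m$.
\end{lemma}

\begin{proof}
Work in the product measure conditioned on $C$ being marked. The upper bound is Harris's inequality.

For the lower bound, let $F=f\setminus C$ and let $H$ be the event that $F$ is marked. Let $D_1$ be the event that no link of $\cN$ meeting $F$ is marked, and let $D_2$ be the same event for the other links of $\cN$. As $H$ and $D_2$ are independent,
\[
\PP(H\mid D_1\cap D_2)\ge\PP(H\cap D_1\mid D_2)=p^m\,\PP(D_1\mid H\cap D_2).
\]
By Harris's inequality and a union bound,
\[
1-\PP(D_1\mid H\cap D_2)\le\sum_{g\in\cN:\,g\cap F\ne\emptyset}p^{|g\setminus(C\cup f)|} .
\]
For each such $g$, the edge $\pi(g)$ appears in~\eqref{eqClean}, with a term at least as large as that of $g$. At most $k^2$ links over one edge meet $F$. So the sum is at most $k^2\sqrt p$.
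\end{proof}

\subsection{Testing a block}

Call a block $T\subseteq C$ \emph{unexplored} if $\pi(T)\cap\pi(C\setminus T)=\emptyset$ and no link of $\cN$ has its head in $T$. Let $M=\lceil\log\Delta\rceil$. For an unexplored block $T$, the procedure $\textsc{Test}(T,n)$ acts on the state as follows.

\begin{enumerate}[label=\textbf{\arabic*.}]
\item If $n=0$, return $1$.
\item Consider the child links $f$ of $T$ in a fixed order. If $f$ is not clean over the current set $C$, \emph{skip} it. Otherwise query it. If it is marked, run $\textsc{Test}(f\setminus T,n-1)$. If that call returns $1$, return $0$. If it returns $0$ and $M$ marked child links of $T$ have now been found, \emph{abort}.
\item If $n$ is odd, query one at a time the links with head in $T$ that have not yet been queried. Abort as soon as one of them is marked.
\item Return $1$.
\end{enumerate}

An abort ends all calls in progress. Until an abort, $C$ grows only by clean links. Hence every recursive call is made on an unexplored block, and each tested block $T$ remains the full set of sites of $C$ over $\pi(T)$. By induction on $n$, a call $\textsc{Test}(T,n)$ finds at most $(3M)^n$ marked links, including those found recursively.

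\begin{claim}\label{clmSound}
Suppose that $\textsc{Test}(T,n)$ returns $a$, and that $\sigma$ is consistent at all sites within distance $n$ of $T$. Then $\sigma(T)\le a$ if $n$ is even, and $\sigma(T)\ge a$ if $n$ is odd.
\end{claim}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Suppose that $n$ is even and $a=0$. Then the call on some child $f\setminus T$ returned $1$, so $\sigma(f\setminus T)=1$. Consistency at the head of $f$ gives $\sigma(f)=0$, and therefore $\sigma(T)=0$.

Suppose that $n$ is odd and $a=1$. Every link with head in $T$ has been queried. Its tail contains either an unmarked site or a child on which the recursive call returned $0$. In both cases $\sigma$ vanishes somewhere on the tail. Since $T$ is marked, $\sigma(T)=1$.
\end{proof}

\begin{claim}\label{clmTest}
Run $\textsc{Test}(T',R)$ on an unexplored block $T'$, from a state with $|C|\le\frac12\Delta^{1/(4k^2)}$. Consider any call $\textsc{Test}(T,n)$ in this run, including the initial one. Conditionally on the history up to its start, the call aborts with probability $o(1)$ and returns $1$ with probability $y_n(T)+o(1)$.
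\end{claim}

\begin{proof}
The run adds at most $k(3M)^R$ sites to $C$, so Lemma~\ref{lemClean} applies throughout. We use induction on $n$, and may assume that $n\ge1$.

\smallskip
\emph{Step 2.} The set $C$ takes at most $M$ different values at the moments when child links of $T$ are considered. By Lemma~\ref{lemClean},
\begin{equation}\label{eqSkip}
p^m\cdot|\{\text{skipped child links of }T\}|=O(M\Delta^{-1/(4k)})=o(1).
\end{equation}

Let $f$ be a child link that is not skipped. Any link of $\cN$ over $\pi(f)$ would have its head over $\pi(f)\cap\pi(C)\subseteq\pi(T)$, and hence in $T$. Since $T$ was unexplored, it would be an earlier child link over the same edge as $f$, which is impossible. By Lemma~\ref{lemQuery}, $f$ is therefore marked with conditional probability $(1-o(1))p^m$. By induction, it causes the call to return $0$ with conditional probability $q_f+o(p^m)$, where $q_f=p^my_{n-1}(f\setminus T)$.

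We couple these outcomes, one child link at a time, with independent Bernoulli variables of means $q_f$. By~\eqref{eqCh} and~\eqref{eqSkip}, the probability of a discrepancy at some child link that the call reaches is $o(1)$. The independent variables are all zero with probability
\[
\prod_f(1-q_f)=y_n(T)+o(1).
\]
It remains to bound the probability of an abort. The expected number of marked child links found is at most $c$. So by Markov's inequality and induction, an abort occurs during step 2 with probability at most $c/M+o(1)=o(1)$.

\smallskip
\emph{Step 3.} Here $n$ is odd, so the call is not the initial one, and $T$ was added to $C$ by a clean link $f_0$. Let $f_1,\dots,f_s$ be the clean links added since then, in order, and let $F_i$ be the block added by $f_i$. Thus $F_0=T$ and $s\le(3M)^R$. Let $C$ be the set at the start of step 3.

By Lemma~\ref{lemQuery}, it suffices to show that $\sum_gp^{|g\setminus C|}=o(1)$, where $g$ ranges over the unqueried links with head in $T$. Write $e=\pi(g)$, and note that at most $k$ such links lie over each edge. There are three cases.

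\begin{enumerate}[label=(\alph*)]
\item Suppose that $e=\pi(f_i)$ for some $i$. The sites of $C$ over $e$ are exactly those of $f_i$. Since $f_i$ has been queried, $g\ne f_i$, and so $g\not\subseteq C$. These links contribute at most $k(s+1)p$.

\item Suppose that (a) fails and that $e$ meets $\pi(C\setminus T)$. Take the largest $i$ such that $e$ meets $\pi(F_i)$. Then $e$ also meets the projection of the set over which $f_i$ was clean: for $i=0$ this is our assumption, and for $i>0$ that set contains $T$. So $e$ appears in the sum~\eqref{eqClean} for $f_i$, and by the choice of $i$ its term is $p^{|e\setminus\pi(C)|}$. These links contribute at most $k(s+1)\sqrt p$.

\item Otherwise $e\cap\pi(C)\subseteq\pi(T)\subseteq\pi(f_0)$ and $e\ne\pi(f_0)$, so $|e\cap\pi(C)|\le r$. The links with $|g\cap C|<r$ contribute at most $k\Delta p^{m+1}=O(p)$. The others are skipped child links with $|g\setminus C|=m$, and they contribute $o(1)$ by~\eqref{eqSkip}.
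\end{enumerate}
Each contribution is $o(1)$, which completes the induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemViable}]
Condition on $W$ being marked, and start from the state $(W,\emptyset)$. For $i=1,\dots,j$ in turn, run $\textsc{Test}(T_i,R)$ if $T_i$ is still unexplored, keeping the state from one run to the next. At all times $|C|\le(1+k(3M)^R)\log^2\Delta$, so Claim~\ref{clmTest} applies to every run.

Before its turn, $T_i$ can cease to be unexplored only if an abort in step 3 adds a site over $\pi(T_i)$. Each abort therefore prevents at most $k$ later runs. Define
\[
Y_i=\begin{cases}
1&\text{if $T_i$ is not tested},\\
0&\text{if its run returns $0$},\\
\ee^{-\eta}/y(T_i)&\text{if its run returns $1$},\\
\ee^{c(k+1)}&\text{if its run aborts}.
\end{cases}
\]
If $T_i$ is tested, then Claim~\ref{clmTest} and Lemma~\ref{lemBP}(i) show that the conditional expectation of $Y_i$ given the earlier runs is
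\[
\ee^{-\eta}\,y_R(T_i)/y(T_i)+o(1)\le\ee^{-\eta/2}+o(1)\le1 .
\]
Hence $\prod_iY_i$ has expectation at most $1$.

If every $T_i$ is viable, then no run returns $0$, by Claim~\ref{clmSound}. Since $1/y\le\ee^c$, the factor for an aborted run covers both its own block and the blocks whose runs it prevents. Thus $\prod_iY_i\ge\prod_i\ee^{-\eta}/y(T_i)$ on this event, and Markov's inequality proves the lemma.
\end{proof}

\section{Spatial mixing via chains of disagreement}\label{secChains}

In this section we prove Theorem~\ref{thmGeneral}. It follows quickly from the next lemma.

\begin{lemma}\label{lemDisagree}
Let $x_0$ be a site and let $L\ge0$ be an integer. With probability at least $1-\Delta^{2R+5}\ee^{-\eta L/2}$, all functions $\sigma$ that are consistent at every site within distance $L$ of $x_0$ take the same value at $x_0$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thmGeneral}]
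Take $K=2R+5$ and $\alpha=\eta/2$. Run two copies of the scan on $\Lambda$ with the same marks. Give them boundary conditions $\tau$ and $\tau'$, and start them from $\mu_\Lambda^\tau$ and $\mu_\Lambda^{\tau'}$, so that both are stationary. Their trajectories are consistent at all $(u,t)$ with $u\in\Lambda$ and $t\ge1$. By Observation~\ref{obsLinks}, this includes every site within distance $L$ of $(v,L+1)$ when $v\in S$. Lemma~\ref{lemDisagree} and a union bound over $S$ give (i).

For (ii), take $S=\Lambda=V$, and start one copy from the given independent set instead.
\end{proof}

\subsection{Short chains}

A \emph{chain} of length $\ell$ from a site $x$ is a sequence of links $f_1,\dots,f_\ell$ with the following property. Put
\[
T_0=W_0=\{x\},\qquad T_i=f_i\setminus W_{i-1},\qquad W_i=W_{i-1}\cup f_i .
\]
Then for each $i\ge1$, the head of $f_i$ lies in $T_{i-1}$ and $T_i\ne\emptyset$. The chain is \emph{open} if $T_0,\dots,T_\ell$ are all viable.

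\begin{lemma}\label{lemShort}
Let $B=\ee^2k/\rho$. If $1\le\ell\le k^{-1}\log^2\Delta$, then the expected number of open chains of length $\ell$ from a given site is at most $B\ee^{-2\eta\ell}$.
\end{lemma}

\begin{proof}
Call step $i$ \emph{clean} if $f_i$ is clean over $W_{i-1}$. Call it \emph{bad} if it is not clean, or if step $i-1$ is clean and $f_i$ is not a child link of $T_{i-1}$. Otherwise call it \emph{good}. Give a good step the weight $p^my(T_i)$ and a bad step the weight $p^{|T_i|}$.

Fix $f_1,\dots,f_{i-1}$. We claim that the bad choices of $f_i$ have total weight at most some $\beta=o(1)$. For the choices that are not clean, this is Lemma~\ref{lemClean}. Suppose that steps $i-1$ and $i$ are both clean. If $\pi(f_i)$ misses $\pi(W_{i-2})$, then $f_i$ is a child link of $T_{i-1}$. If not, then $\pi(f_i)$ meets both $\pi(W_{i-2})$ and $\pi(T_{i-1})$. It differs from $\pi(f_{i-1})$, since it has only $r$ vertices in $\pi(W_{i-1})$. So it appears in the sum~\eqref{eqClean} for $f_{i-1}$, with the term $p^m$. Such choices have total weight at most $k\sqrt p$, which proves the claim.

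Next consider a run of $a$ consecutive good steps. There are at most $k\Delta$ choices for its first link, and each of its later blocks is a child of the preceding one. By Lemma~\ref{lemBP}(ii), the choices for the run have total weight at most
\[
k\Delta p^m\cdot\ee\rho^{a-1}\le B\rho^a ,
\]
whatever came before.

Now fix a chain with $b$ bad steps. The projection of a good block is disjoint from the projections of all earlier sets $T_i$, and of all later ones that come from clean steps. So all but at most $kb$ of the good blocks satisfy the hypothesis of Lemma~\ref{lemViable} with $W=W_\ell$. Since $y\ge\ee^{-c}$, the chain is open with probability at most $\ee^{\eta\ell+ckb}$ times the product of the weights of its steps.

The good steps form at most $b+1$ maximal runs. Summing over the positions of the bad steps, we find that the expected number of open chains is at most
\[
\ee^{\eta\ell}\sum_{b=0}^\ell\binom\ell b(\ee^{ck}\beta)^bB^{b+1}\rho^{\ell-b}
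=B\ee^{\eta\ell}\big(\rho+B\ee^{ck}\beta\big)^\ell .
\]
This is at most $B\ee^{-2\eta\ell}$, because $\rho=\ee^{-4\eta}$ and $\beta=o(1)$.
\end{proof}

\subsection{Proof of Lemma~\ref{lemDisagree}}

Put
\[
\ell=\big\lceil(2R+4)\eta^{-1}\log\Delta\big\rceil,\qquad s=\big\lfloor(L-R)/(2\ell)\big\rfloor .
\]
Since $\Delta$ is large, $2R+2\le\ell\le k^{-1}\log^2\Delta$ and
\[
\ee^{-\eta\ell s}\le\ee^{\eta(\ell+R)}\ee^{-\eta L/2}\le\Delta^{2R+5}\ee^{-\eta L/2}.
\]
It is thus enough to bound the failure probability by $\ee^{-\eta\ell s}$, and we may assume that $s\ge1$.

Suppose that $\sigma$ and $\sigma'$ are consistent within distance $L$ of $x_0$ and disagree at $x_0$. We first build a long chain. Start with $W_0=\{x_0\}$. Given $W_i$, let $x_i$ be the \emph{earliest} site of $W_i$ at which $\sigma$ and $\sigma'$ disagree. Stop if $x_i$ is at distance at least $L-R$ from $x_0$.

Otherwise, suppose by symmetry that $\sigma(x_i)=1$ and $\sigma'(x_i)=0$. Then $x_i$ is marked. So there is a link $f_{i+1}$ with head $x_i$ on whose tail $\sigma'$ is identically $1$, while $\sigma$ is not. Put $W_{i+1}=W_i\cup f_{i+1}$. The tail contains a disagreement earlier than $x_i$. Hence $x_{i+1}$ is earlier than $x_i$ and lies in $f_{i+1}\setminus W_i$.

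The sites $x_i$ are distinct and balls are finite, so the construction stops at some index $n$. All the links lie within distance $L-R$ of $x_0$. Thus every subset of one of their tails is viable, as is each singleton $\{x_i\}$. It follows that $f_{a+1},\dots,f_{a+\ell}$ is an open chain from $x_a$ whenever $0\le a\le n-\ell$.

We now extract $s$ separated segments. Set $a_1=0$. Given $a_j$, let $\Gamma_j$ be the chain $f_{a_j+1},\dots,f_{a_j+\ell}$, which we also regard as a set of sites. Let $a_{j+1}-1$ be the largest index $i\le n$ such that $x_i$ is within distance $2R+1$ of $\Gamma_j$.

To see that this is well defined for $j\le s$, suppose inductively that $x_{a_j}$ is within distance $2\ell(j-1)$ of $x_0$. Then $x_n$ is at distance at least $2\ell$ from $x_{a_j}$. So $a_j+\ell\le n$, and $x_n$ is at distance at least $\ell>2R+1$ from $\Gamma_j$. Hence $a_j+\ell<a_{j+1}\le n$. The site $x_{a_{j+1}}$ is within distance $2R+2$ of $\Gamma_j$, and so within distance $2\ell$ of $x_{a_j}$. This continues the induction.

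Every $x_i$ with $i\ge a_{j+1}$ is at distance at least $2R+2$ from $\Gamma_j$. So the open chains $\Gamma_1,\dots,\Gamma_s$ are pairwise at distance at least $2R+1$. For any fixed chains with this separation, the events that they are open depend on disjoint sets of marks and are independent. The first chain starts at $x_0$. Given $\Gamma_j$, there are at most $k\ell(3k\Delta)^{2R+3}$ choices for the start of $\Gamma_{j+1}$. By Lemma~\ref{lemShort} and the choice of $\ell$, the probability that such a sequence of open chains exists is at most
\[
\Big(k\ell(3k\Delta)^{2R+3}\cdot B\ee^{-2\eta\ell}\Big)^s\le\ee^{-\eta\ell s}.
\]
This proves the lemma.\qed

\section{Non-uniqueness and the extremal hypergraphs}\label{secExamples}

Let $\cP$ be a nonempty family of $r$-subsets of $[m]$, and let $d\ge1$. We build an infinite hypergraph $H(\cP,d)$ in generations. Generation $0$ is a single $r$-set $S_0$, which we call a \emph{port}. For each port $S$ of generation $n$, add $d$ edges $S\cup F$, where each $F$ is a copy of $[m]$ on new vertices. These vertices belong to generation $n+1$, and the copies in $F$ of the members of $\cP$ are the ports of that generation.

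A new edge meets the existing vertices only in its port, so distinct edges share at most $r$ vertices. If each element of $[m]$ lies in at most $t$ members of $\cP$, then the maximum degree is at most $1+td$.

\begin{lemma}\label{lemExample}
Fix $\cP$ and $\gamma>\ee$. If $d$ is sufficiently large and $|\cP|\,d\,\lambda^m=\gamma$, then weak spatial mixing fails on $H(\cP,d)$.
\end{lemma}

\begin{proof}
Let $\Lambda_n$ be the union of generations $0,\dots,n$. For $J\subseteq S_0$, let $Z_n(J)$ be the sum of $\lambda^{|I|}$ over the sets $I\subseteq\Lambda_n\setminus S_0$ for which $I\cup J$ is independent. This takes the same value for all $J\ne S_0$. With $w_n=Z_n(S_0)/Z_n(\emptyset)\in[0,1]$, we have
\begin{equation}\label{eqRoot}
\mu_{\Lambda_n}^\emptyset(S_0\subseteq I)=\frac{\lambda^rw_n}{(1+\lambda)^r-\lambda^r+\lambda^rw_n}.
\end{equation}
For fixed $L$ and large $n$, the restriction of $\mu^\emptyset_{\Lambda_n}$ to $B_L(S_0)$ is a mixture of the measures $\mu^\tau_{B_L(S_0)}$. Weak spatial mixing would therefore force~\eqref{eqRoot}, and hence $w_n$, to converge.

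We have $w_0=1$. Summing over the configuration in each of the $d$ sets $F$ of generation $1$ gives
\[
w_{n+1}=\left(1-\frac{\lambda^mw_n^{|\cP|}}{\Sigma(w_n)}\right)^d,
\qquad\text{where}\quad
\Sigma(w)=\sum_{J\subseteq[m]}\lambda^{|J|}w^{|\{P\in\cP:\,P\subseteq J\}|}.
\]
Here $1\le\Sigma(w)\le(1+\lambda)^m$, and $\lambda\to0$ as $d\to\infty$. So $u_n=w_n^{|\cP|}$ satisfies
\[
u_{n+1}=\phi(u_n)+o(1),\qquad\phi(u)=\ee^{-\gamma u},
\]
as $d\to\infty$, uniformly in $n$.

The fixed point $u^*$ of the decreasing map $\phi$ satisfies $\gamma u^*\ee^{\gamma u^*}=\gamma>\ee$. Thus $|\phi'(u^*)|=\gamma u^*>1$. We can therefore choose $a\in(0,u^*)$ with $\phi(\phi(a))<a$, and then $b\in(u^*,\phi(a))$ with $\phi(b)<a$. For large $d$, the inequality $u_n\ge b$ implies $u_{n+1}\le a$, and $u_n\le a$ implies $u_{n+1}\ge b$. Since $u_0=1$, the sequence does not converge.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmMain}]
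Note that $m/r=k/r-1$ and $\lfloor m/r\rfloor=\lfloor k/r\rfloor-1\ge1$. Both lower bounds follow from Theorem~\ref{thmGeneral}(i) and Lemma~\ref{lemBr}, on letting $c$ increase to $\ee$.

For the upper bound on $\lambda_w$, let $\cP$ consist of the $m$ cyclic intervals of length $r$ in $[m]$. These are distinct since $m>r$, and each element lies in $r$ of them. Take $d=\lfloor(\Delta-1)/r\rfloor$. Then $H(\cP,d)\in\cG_{k,r,\Delta}$ and $|\cP|d\sim(m/r)\Delta$. The bound follows from Lemma~\ref{lemExample}, on letting $\gamma$ decrease to $\ee$.

For the upper bound on $\lambda_w^T$, let $\cP$ consist of $\lfloor m/r\rfloor$ disjoint intervals of length $r$ in $[m]$, and take $d=\Delta-1$. Place a path on $S_0$, and the path $1,2,\dots,m$ on each copy $F$ of $[m]$. Join the first vertex of $F$ to one vertex of the port to which $F$ is attached. This gives a tree in which every edge of $H(\cP,d)$ induces a subtree. So $H(\cP,d)$ is a hypertree in $\cG_{k,r,\Delta}$, and Lemma~\ref{lemExample} again gives the bound.
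\end{proof}

\begin{proof}[Proof of Corollaries~\ref{corConj} and~\ref{corSample}]
By Theorem~\ref{thmMain},
\[
\lim_{\Delta\to\infty}\frac{\lambda_w(k,r,\Delta)}{\lambda_w^T(k,r,\Delta)}=\left(\frac{\lfloor k/r\rfloor-1}{k/r-1}\right)^{\frac1{k-r}} .
\]
This equals $1$ if $r\mid k$ and is smaller than $1$ otherwise, which proves Corollary~\ref{corConj}.

In the setting of Corollary~\ref{corSample}, Theorem~\ref{thmMain} and Lemma~\ref{lemBr} show that~\eqref{eqCond} holds for some $c<\ee$ depending only on $\varepsilon$. The mixing bound is then Theorem~\ref{thmGeneral}(ii). Deleting a vertex $v$ and its edges keeps us in $\cG_{k,r,\Delta}$. It multiplies the partition function by the probability that $v$ is unoccupied, which is at least $1/(1+\lambda)$. Estimating these $n$ ratios by sampling, as in~\cite{JVV}, gives the FPRAS.
\end{proof}

\end{document}
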